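# Sharp Guarantees for Lloyd's Algorithm and a Debiased Variant with Many Clusters in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Zhou proved that Lloyd's algorithm clusters $n$ points from $k$ balanced sub-Gaussian components in $\mathbb R^d$ at the optimal rate when the squared separation exceeds $k^2(1+kd/n)$. For the same initializers we reduce this condition to $\log k+k^2d/n$, and the number of iterations from $O(\log n)$ to $O(\log\log n)$. For initializers with small total error, $\log k+kd/n$ suffices. Counterexamples show that both dimension terms are needed.

We also show that a debiased Lloyd iteration works down to the information-theoretic threshold. With a matching lower bound, this determines the exact minimax exponent for growing $k$ and arbitrary $d$. As a consequence, the exact recovery cutoff of Chen and Yang is attainable for all $k=n^{o(1)}$.

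## 1 Introduction

Lloyd's algorithm [16] alternates between averaging the current clusters and moving each point to the nearest average. Its basic statistical guarantee is due to Lu and Zhou [18, Theorem 3.2]. Suppose the centers are $\Delta$ apart, the noise is sub-Gaussian with parameter $\sigma$, and each cluster has at least $m=\alpha n$ points. If

$$
\frac{\Delta^2}{\sigma^2}\gg \frac k\alpha\Big(1+\frac{kd}n\Big),\qquad n\alpha^2\gg k\log n, \tag{1}
$$

then $4\log n$ iterations from a suitable start give the mis-clustering rate $\exp(-(1+o(1))\Delta^2/8\sigma^2)$.

Clustering is now known to be possible far below (1). For balanced Gaussian mixtures, the threshold is $\rho\asymp\log k$ [7], where

$$
\rho=\frac{\Delta^4}{\sigma^2(\Delta^2+2\sigma^2d/m)}. \tag{2}
$$

The error bounds known near this threshold have the form $e^{-c\rho}$ with $c$ unspecified. This leaves three questions. How much of (1) does Lloyd's algorithm need? Can a simple modification reach the threshold? What is the best constant in the exponent?

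### 1.1 Our contributions

The following special case illustrates our answers.

**Theorem 1.1.** *Let $m\asymp n/k\to\infty$.*

*(a) If $\Delta^2/\sigma^2\gg\log k+k^2d/n$, then Lloyd's algorithm, started from any centers within $0.49\Delta$ of the true ones, has error at most $\exp(-(1+o(1))\Delta^2/8\sigma^2)$ after $O(\log\log n)$ iterations, with probability tending to one.*

*(b) If $\rho\gg\log k$, a suitably initialized debiased Lloyd algorithm has expected error at most $\exp(-(1+o(1))\rho/8)$. For $k\ge3$ and $km\le0.99n$, this is the minimax risk.*

The general results are non-asymptotic. They allow arbitrary cluster sizes and anisotropic noise whose law varies from point to point. The table compares conditions for balanced clusters. The $1+o(1)$ exponents hold when $m\to\infty$ and $\Delta^2/\sigma^2$ is of larger order than the listed quantity.

| Method | Required $\Delta^2/\sigma^2$ | Error exponent |
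|---|---|---|
| Lloyd [18] | $k^2+k^3d/n$ | $(1+o(1))\Delta^2/8\sigma^2$ |
| Semidefinite relaxation [10] | $k+k\sqrt{d/n}$ | $c\rho$ |
| Exact $k$-means [7] | $\log k+\sqrt{kd\log k/n}$ | $c\rho$ |
| **Lloyd, initializers of [18]** | $\log k+k^2d/n$ | $(1+o(1))\Delta^2/8\sigma^2$ |
| **Lloyd, small initial loss** | $\log k+kd/n$ | $(1+o(1))\Delta^2/8\sigma^2$ |
| **Debiased, polynomial-time start** | $k+k\sqrt{d/n}$ | $(1+o(1))\rho/8$ |
| **Debiased, exhaustive start** | $\log k+\sqrt{kd\log k/n}$ | $(1+o(1))\rho/8$ |

The main technical step is a union bound over pairs: an input labeling, and a set of points that it misleads. Each pair is ruled out by one quadratic form in the noise. This replaces the operator-norm bounds of earlier analyses and yields a quadratic error recursion.

### 1.2 Related work on Gaussian mixture models

Gao and Zhang [9] obtained a result comparable to [18] within a general theory of iterative algorithms. We use their weighted loss and their split of the error into an ideal part and a perturbation. Spectral clustering attains the exponent $\Delta^2/8\sigma^2$ under conditions polynomial in $k$ [17, 23].

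For EM, logarithmic separation suffices for local parameter estimation [13]. Bing, Kong and Li [2] also proved an error bound $e^{-c\Delta^2/\sigma^2}$ for EM at logarithmic separation, with $c$ unspecified and $n$ much larger than $d$.

In high dimension, Ndaoud [20] found the sharp exponent for two symmetric Gaussian components by deleting the diagonal of the Gram matrix. Our debiased iteration extends his to $k$ arbitrary centers. Its distance correction is known in supervised classification [1, 3], and removing a point from its own cluster goes back to Hartigan [11]. Chen and Yang [6] found the exact recovery cutoff for $k\lesssim\log n/\log\log n$. The bounds of Giraud and Verzelen [10] and Even, Giraud and Verzelen [7] appear in the table. Lederman et al. [14] showed, for two clusters, that Lloyd's algorithm can freeze in high dimension.

### 1.3 Organization and notation

Section 2 describes the model and algorithms. Section 3 states the main results, Section 4 applies them to exact recovery, and Section 5 discusses their limits. Section 6 proves the main theorem, and the other proofs are in the appendix.

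The letters $c,C$ denote positive absolute constants that may change between occurrences. In hypotheses, $C$ is sufficiently large and $c$ sufficiently small. For $U\subseteq[n]$, $\bar y_U$ is the average of $y_i$ over $U$, and $W_U=\sum_{i\in U}w_i$. We write $a\wedge b=\min(a,b)$. For matrices, $\|\cdot\|$ is the operator norm.

## 2 Model and Lloyd's algorithm

### 2.1 Mixture of sub-Gaussians

We observe $y_i=\theta_{z_i}+w_i\in\mathbb R^d$ for $i\in[n]$, where $z\in[k]^n$ and $k\ge2$. The $w_i$ are independent and $\sigma$-sub-Gaussian:
$$\mathbb Ee^{\langle a,w_i\rangle}\le e^{\sigma^2\|a\|^2/2}\quad\text{for all }a\in\mathbb R^d.$$

For a labeling $u\in[k]^n$, let $T_h(u)=\{i:u_i=h\}$. Write $T_h^*=T_h(z)$, $n_h^*=|T_h^*|$ and $\Delta_{gh}=\|\theta_g-\theta_h\|$. We assume $n_h^*\ge m$ for an integer $m$, and $\Delta_{gh}\ge\Delta$ for $g\ne h$. Put $\alpha=m/n\le1/k$ and $\lambda=\max\Delta_{gh}/\Delta$.

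The mistakes of $u$ and its weighted loss are
$$
S(u)=\{i:u_i\neq z_i\},\qquad \ell(u)=\Delta^{-2}\sum_i\|\theta_{u_i}-\theta_{z_i}\|^2\ \ge|S(u)|.
$$
The mis-clustering rate $L(u,z)$ is the minimum of $|S(\pi\circ u)|/n$ over permutations $\pi$ of $[k]$.

### 2.2 Lloyd's algorithm and its debiased variant

Both algorithms map a labeling $u$ to $u^+$, where $u_i^+\in\arg\min_hD_u(i,h)$.

- **Lloyd:** $D_u(i,h)=\|y_i-\bar y_U\|^2$ with $U=T_h(u)$.
- **Debiased Lloyd:** with $U=T_h(u)\setminus\{i\}$,
$$D_u(i,h)=\|y_i-\bar y_U\|^2-\frac{1}{|U|(|U|-1)}\sum_{j\in U}\|y_j-\bar y_U\|^2 .$$

Undefined values are set to $+\infty$, and ties are broken arbitrarily. Neither update has a tuning parameter, and each costs $O(nkd)$ operations. We denote the iterates by $\hat z^{(s)}$ and put $A_s=|S(\hat z^{(s)})|/n$.

Lloyd's algorithm may also start from centers $\hat\theta_h^{(0)}$, in which case $\hat z^{(1)}$ is the nearest-center labeling. As in [18], initial centers and an initial labeling $u$ are measured by
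$$
\Lambda_0=\max_h\frac{\|\hat\theta^{(0)}_h-\theta_h\|}{\Delta},\qquad
G_0=\max_h\max\Big\{\frac{|T_h(u)\setminus T_h^*|}{|T_h(u)|},\frac{|T_h^*\setminus T_h(u)|}{n_h^*}\Big\}.
$$

### 2.3 Two initializers

The **spectral initializer** needs $k$ and $m$. It uses sample splitting, as in [19], and the following result [4]. Given a finite metric space and integers $k,q$, a polynomial-time algorithm selects $k$ points whose balls of radius $3r^*$ cover all but $q$ points. Here $r^*$ is the smallest radius for which such a cover exists.

1. Assign the indices independently and uniformly to five folds $J_1,\dots,J_5$.
2. For $(I,J)=(J_1,J_2)$, and again for $(I,J)=(J_3,J_4)$, do the following. Let $Y_I$ have columns $(y_i)_{i\in I}$. Let $\mathcal V$ be the span of the top $2k$ right singular vectors of $Y_I'Y_J$, and let $\Pi$ project onto $Y_J\mathcal V$. Run [4] on $\{\Pi y_i:i\notin I\cup J\}$ with $q=\lfloor m/10\rfloor$, and label these points by the nearest selected point.
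3. Permute the labels of the second run to agree best with the first on $J_5$. Use the second run on $J_1\cup J_2$ and the first elsewhere.

The **exhaustive initializer** also needs $\Delta$ and $\sigma$. Over partitions $\mathcal P$ of $[n]$ into $k$ blocks of size at least two, it minimizes $\frac{\rho}{640\Delta^2}F(\mathcal P)+H(\mathcal P)$, where
$$
F(\mathcal P)=\sum_{T\in\mathcal P}\frac{|T|}{|T|-1}\sum_{i\in T}\|y_i-\bar y_T\|^2,\qquad H(\mathcal P)=\sum_{T\in\mathcal P}|T|\log\frac n{|T|}.
$$
The penalty $H$ discourages splitting large clusters.

## 3 Clustering sub-Gaussian mixtures

### 3.1 Convergence of the iterations

Let $\varepsilon_m=\sqrt{(\log m)/m}$ and $s_*=2\lceil\log_2(\rho\wedge\log m)\rceil+2$.

**Theorem 3.1.** *There are absolute constants $c_0\in(0,1)$ and $C_0$ with the following property. Assume $m\ge C_0$ and $\rho\ge C_0\log(1/\alpha)$. Let $\hat z^{(0)}$ be any data-dependent labeling, and let $\mathcal I=\{\ell(\hat z^{(0)})\le c_0m\}$.*

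*(a) The debiased algorithm satisfies*
$$
\mathbb E\Big[\mathbb I_{\mathcal I}\sup_{s\ge s_*}A_s\Big]\le Ck\exp\Big(-(1-C\varepsilon_m)\frac\rho8\Big).
$$

*(b) If also $\Delta^2\ge C_0\sigma^2d/m$, Lloyd's algorithm satisfies*
$$
\mathbb E\Big[\mathbb I_{\mathcal I}\sup_{s\ge s_*}A_s\Big]\le Ck\exp\Big(-(1-C\varepsilon_m)\frac{\Delta^2}{8\sigma^2}+\frac{Cd}m\Big).
$$

There is no condition on $\lambda$ or on the largest cluster. For bounded $\rho$, the number of iterations does not grow with $n$.

### 3.2 Basin of attraction

One Lloyd step carries the initializers of [18] into the event $\mathcal I$.

**Theorem 3.2.** *Let $0<\epsilon\le1/2$, and assume one of the following.*

*(a) The initializer, which may depend on the data, satisfies $\Lambda_0\le\frac12-\epsilon$ or $G_0\le(\frac12-\epsilon)/\lambda$ with probability $1-\nu$, and*
$$
\frac{\Delta^2}{\sigma^2}\ge \frac C{\epsilon^2}\Big(\log\frac1\alpha+\frac{(k\wedge m)d}m\Big). \tag{3}
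$$

*(b) The initial centers are independent of the data and satisfy $\Lambda_0\le\frac12-\epsilon$ with probability $1-\nu$, and $\Delta^2/\sigma^2\ge C\epsilon^{-2}\log(1/\alpha)$.*

*Then Lloyd's algorithm has $\ell(\hat z^{(1)})\le c_0m$ with probability at least $1-\nu-n^{-3}$.*

Theorem 3.1(b) and Markov's inequality now give the following.

**Corollary 3.1.** *In either case of Theorem 3.2, assume also $m\ge C$ and $\Delta^2\ge C\sigma^2d/m$. With probability at least $1-\nu-n^{-3}-e^{-\Delta/\sigma}$, Lloyd's algorithm satisfies, for all $s>s_*$,*
$$
A_s\le\exp\Big(-(1-\gamma)\frac{\Delta^2}{8\sigma^2}\Big),\qquad
\gamma=C'\Big(\varepsilon_m+\frac\sigma\Delta+\frac{\sigma^2(\log k+d/m)}{\Delta^2}\Big)\le\frac12,
$$
*where $C'$ is an absolute constant.*

This contains both bounds on $A_s$ in [18, Theorem 3.2]. That theorem assumes $r_k\ge C\sqrt k$, where $\Delta^2/\sigma^2=r_k^2(1/\alpha+kd/m)$, and its initializers satisfy case (a) with $\epsilon=4/\sqrt{r_k}$. For this $\epsilon$, condition (3) holds as soon as $r_k$ exceeds a constant. The assumption $n\alpha^2\ge Ck\log n$ is replaced by $m\ge C$.

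The dimension terms cannot be weakened.

**Proposition 3.1.** *Let the noise be $N(0,\sigma^2I_d)$, with $n=km$, $m\ge2$, $\lambda\le2$ and $\Delta^2\ge C\sigma^2\log n$.*

*(a) If $\Delta^2\le c\sigma^2d/m$, any fixed labeling with $k$ classes of size $m$ is a fixed point of Lloyd's algorithm with probability at least $1-1/n$.*

*(b) If $\Delta^2\le c\sigma^2(k\wedge m)d/m$, there are data-dependent centers with $\Lambda_0\le1/4$ from which, with probability at least $1-1/n$, Lloyd's algorithm has $L(\hat z^{(s)},z)\ge(m-1)/n$ for all $s\ge1$.*

Part (a) is a $k$-cluster form of the phenomenon in [14]. Applied to $z$ with $\lfloor c_0m/8\rfloor$ pairs of labels swapped, it shows that Theorem 3.1(b) needs its extra condition. Part (b) shows that (3) needs its second term.

**Theorem 3.3.** *Assume $m\ge C$. Up to a permutation of labels, $\ell(\hat z^{(0)})\le c_0m$ holds*

*(a) for the spectral initializer, with probability at least $1-5ke^{-m/50}-e^{-c\rho}$, if $\rho\ge C/\alpha$;*

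*(b) for the exhaustive initializer, with probability at least $1-e^{-c\rho m}$, if $\rho\ge C\log(1/\alpha)$.*

**Corollary 3.2.** *Assume $\rho\ge C/\alpha$, $\rho\to\infty$ and $m/\log k\to\infty$. The spectral initializer followed by $s_*$ debiased iterations runs in polynomial time and has $L\le\exp(-(1+o(1))\rho/8)$ with probability tending to one.*

This follows from Theorems 3.1(a) and 3.3(a) by Markov's inequality, since $\log k\le\log\rho$.

### 3.3 Minimax lower bound

Let $\Theta$ be the set of $(\theta,z)$ with separation at least $\Delta$ and cluster sizes at least $m$. For $N(0,\sigma^2I_d)$ noise, put $\mathcal R=\inf_{\hat z}\sup_\Theta\mathbb EL(\hat z,z)$.

**Theorem 3.4.** *Assume $k\ge3$, $k\alpha\le1-\epsilon_0$ for a fixed $\epsilon_0>0$, $m\to\infty$, $\rho\to\infty$ and $\rho\ge C\log(1/\alpha)$. Then*
$$
\alpha\, e^{-(1+o(1))\rho/8}\ \le\ \mathcal R\ \le\ k\,e^{-(1+o(1))\rho/8}.
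$$
*If $\log k=o(d)$, the factor $\alpha$ on the left can be replaced by $\alpha k^2$.*

Thus $\mathcal R=e^{-(1+o(1))\rho/8}$ in every dimension when $\rho\gg\log(1/\alpha)$. If $\alpha\asymp1/k$ and $d\gg\log k$, then $\mathcal R=ke^{-(1+o(1))\rho/8}$ even when $\rho$ is only a large constant times $\log k$. The lower bound $e^{-(1+o(1))\Delta^2/8\sigma^2}$ of [18] is therefore tight only when $\sigma^2d/m=o(\Delta^2)$.

## 4 Application to exact recovery

The equation $\rho=8\log n$ is solved by
$$
\bar\Delta^2=4\sigma^2\Big(1+\sqrt{1+\frac d{m\log n}}\Big)\log n .
$$
For spherical Gaussian noise and essentially equal cluster sizes, Chen and Yang [6] showed that exact recovery is impossible below $\bar\Delta$ when $k\le\log n$. They attained this threshold when $k\lesssim\log n/\log\log n$.

**Corollary 4.1.** *Assume $\Delta^2\ge(1+\epsilon)\bar\Delta^2$ for a fixed $\epsilon>0$, and let $n\to\infty$. The debiased algorithm recovers the partition exactly with probability tending to one if either*

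- *it starts from the exhaustive initializer and $1/\alpha=n^{o(1)}$, or*
- *it starts from the spectral initializer and $1/\alpha\le c\log n$.*

*Proof.* Since $\rho/\Delta^2$ increases with $\Delta$, we have $\rho\ge8(1+\epsilon)\log n$. So Theorem 3.3 applies, and the bound in Theorem 3.1(a) is $o(1/n)$. A nonzero $A_s$ is at least $1/n$. ∎

## 5 Discussion

The iterations are always efficient, but our polynomial-time initializer requires $\rho\gtrsim1/\alpha$. For balanced clusters with $d\ge n\ge k^2$, the low-degree lower bound of [7] suggests that this is unavoidable up to logarithmic factors. In lower dimension it is not the best condition for initialization [5, 15], and Theorem 3.2 applies to any procedure that locates the centers within $(\frac12-\epsilon)\Delta$.

We have not optimized the absolute constants. In particular, we do not determine the risk for $\rho$ below a large multiple of $\log(1/\alpha)$. For balanced clusters, $k$ large and $d\gtrsim\log k$, the risk is bounded away from zero when $\rho\le c\log k$ [7].

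## 6 Proofs

This section proves Theorem 3.1. In all proofs we rescale so that $\sigma=1$, and we use $\rho\le\Delta^2$ and $nk/m\le\alpha^{-2}$.

### 6.1 Preliminaries

A *chaos of size $b$* is a variable
$$
Q=\sum_i\langle a_i,w_i\rangle+\sum_{i\ne j}M_{ij}\langle w_i,w_j\rangle
$$
with deterministic coefficients such that $M$ has zero diagonal, $\sum_i\|a_i\|^2\le b\Delta^2$ and $\|M\|_F^2\le b/m$. The next three lemmas are proved in Appendix D.

**Lemma 6.1.** *A chaos of size $b$ satisfies $\mathbb Ee^{tQ}\le\exp(16t^2b\Delta^4/\rho)$ when $|t|\,\|M\|\le1/12$. Moreover, for $y>0$,*
$$\mathbb P\{|Q|\ge y\Delta^2\}\le2\exp\Big(-\frac\rho{64}\Big(\frac{y^2}b\wedge m\Big)\Big).$$

**Lemma 6.2.** *If $X\in\mathbb R^p$ is 1-sub-Gaussian, then $\mathbb Ee^{\|X\|^2/4}\le2^{p/2}$.*

**Lemma 6.3.** *Let $0<q\le n$. At most $(enk/q)^q$ labelings have $|S(v)|\le q$. If $a\ge2+\log(nk/q)$, then $\sum_{v:\ell(v)\ge q}e^{-2a\ell(v)}\le e^{-aq/2}$.*

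Let $N_1=\lceil\max(\log m,m/\rho^2)\rceil$. Fix an integer $N\in[N_1,m/256]$ and put $\delta=\sqrt{N/m}$. By taking $C_0$ large we can make both ratios
$$
\frac{\log(4enk/N)}{\rho}\le\frac{\log(4e\rho^2/\alpha^2)}\rho,\qquad \frac{\log(nk)}{\rho N}\le\frac{2\log(1/\alpha)+1}{\rho} \tag{4}
$$
smaller than any given constant. Set $\kappa=d/(m\Delta^2)$ for Lloyd's algorithm and $\kappa=0$ for the debiased one.

**Decomposition of the distances.** Fix $i$, $h$ and $u$ with $\ell(u)\le N$. Let $U$ be the set in the definition of $D_u(i,h)$, and let $\tau=|U|$. Then $|\tau-n_h^*|\le2N$ and $\tau\ge m/2$. Put
$$
x_j=y_j-\theta_h,\qquad R_1=\langle\theta_{z_i}-\theta_h,\bar x_U\rangle,\qquad R_2=\tau^{-2}\sum_{j\ne l\in U}\langle x_j,x_l\rangle .
$$
With $e_{jh}=\mathbb I\{u_j=h\}-\mathbb I\{z_j=h\}$, define
$$
V_{ih}=\frac{\langle w_i,W_{T_h^*\setminus\{i\}}\rangle}{n_h^*},\qquad P_{ih}(u)=\frac1m\sum_{j\ne i}e_{jh}\langle w_i,y_j-\theta_h\rangle .
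$$
Expanding $\|x_i-\bar x_U\|^2$ gives, for both algorithms,
$$
D_u(i,h)=\|y_i-\theta_h\|^2-\frac{2n_h^*}\tau V_{ih}-\frac{2m}\tau P_{ih}(u)+R_u(i,h). \tag{5}
$$
For the debiased algorithm, $R_u(i,h)=-2R_1+\frac\tau{\tau-1}R_2$. For Lloyd's algorithm,
$$
R_u(i,h)=-2R_1+R_2+\frac1{\tau^2}\sum_{j\in U}\|x_j\|^2-\frac2\tau\,\mathbb I\{i\in U\}\langle w_i,x_i\rangle. \tag{6}
$$

**Two sources of error.** For events $E_{ih}$, write
$$\Sigma[E_{ih}]=\sum_i\max_{h\ne z_i}\frac{\Delta_{z_ih}^2}{\Delta^2}\,\mathbb I\{E_{ih}\}.$$
If $\Sigma[E_{ih}]>x$ and $q>x$ is an integer, there is a labeling $v$ such that
$$
|S(v)|\le q,\qquad \ell(v)>x,\qquad E_{iv_i}\text{ holds for every } i\in S(v). \tag{7}
$$
To see this, give each contributing index its maximizing label. If there are more than $q$ such indices, keep only $q$ of them.

With $Z_{ih}=2\langle w_i,\theta_h-\theta_{z_i}\rangle+2V_{ih}-2V_{iz_i}$, the ideal error and the perturbation error are
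$$
\begin{aligned}
\xi(\eta)&=\Sigma\big[Z_{ih}+\eta(|V_{ih}|+|V_{iz_i}|)\ge(1-\eta)\Delta_{z_ih}^2\big],\\
\Psi(u)&=\Sigma\big[|P_{ih}(u)|+|P_{iz_i}(u)|\ge128\,\delta\Delta_{z_ih}^2\big].
\end{aligned}
$$
Note that $\xi$ is nondecreasing in $\eta$ and does not depend on $u$.

### 6.2 Three key lemmas

**Lemma 6.4.** *With probability at least $1-5e^{-\rho}$, for all $i,h$ and all $u$ with $\ell(u)\le N$,*
$$|R_u(i,h)|\le C(\delta+\kappa)\max(\Delta_{z_ih},\Delta)^2 .$$

*Proof.* Let $\beta_j=\theta_{z_j}-\theta_h$. Each $\beta_j$ is zero or has norm at least $\Delta$, so
$$\sum_{j\in U}\|\beta_j\|\le\Delta^{-1}\sum_{j\in U}\|\beta_j\|^2\le N\Delta.$$
Hence $|\mathbb ER_1|\le2\delta^2\Delta\Delta_{z_ih}$ and $|\mathbb ER_2|\le4\delta^4\Delta^2$.

If $h=z_i$, then $R_1=0$. Otherwise $(R_1-\mathbb ER_1)\Delta/\Delta_{z_ih}$ is a chaos of size $2/m$. The variable $R_2-\mathbb ER_2$ has coefficients $\|a_j\|\le2N\Delta/\tau^2$ and $M_{jl}=\tau^{-2}$ on $U$, so it is a chaos of size $C/m$. By Lemma 6.1, each of these exceeds $C\delta\Delta^2$ in absolute value with probability at most $2e^{-2\rho N}$. By Lemma 6.3 and (4), there are at most $e^{\rho N}$ triples $(u,i,h)$. A union bound controls $R_1$ and $R_2$.

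By Lemma 6.2, with probability at least $1-e^{-\rho}$,
$$\max_j\|w_j\|^2\le C(d+\log n+\rho)\le C(d+N\Delta^2).$$
Also $\|\beta_j\|^2\le N\Delta^2$ on $U$. So the last two terms of (6) are at most $C(d+N\Delta^2)/m=C(\kappa+\delta^2)\Delta^2$ in absolute value. ∎

**Lemma 6.5.** *With probability at least $1-4e^{-\rho}$, every $u$ with $\ell(u)\le N$ satisfies*
$$\Psi(u)\le\frac{\max(\ell(u),me^{-\rho})^2}{4N}.$$

*Proof.* Fix an integer $q$ with $me^{-\rho}\le q\le N$. Suppose that $\ell(u)\le q$ and $\Psi(u)>q^2/(16N)$. By (7), there are a labeling $v$ with $|S(v)|\le q$ and $\ell(v)>q^2/(16N)$, and a choice of signs, such that
$$
Q=\sum_{i\in S(v)}\big(\pm P_{iv_i}(u)\pm P_{iz_i}(u)\big)\ge128\,\delta\,\ell(v)\Delta^2 .
$$

For fixed $u$, $v$ and signs, $Q$ is a chaos. Its linear coefficients are supported on $S(v)$ and have norm at most $2q\Delta/m$, because $\sum_j|e_{jh}|\,\|\theta_{z_j}-\theta_h\|\le\ell(u)\Delta$. Its matrix is supported on $S(v)\times S(u)$, with entries bounded by $2/m$. So it has size $b=4q\ell(v)/m$. With $y=128\delta\ell(v)$,
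$$
y^2/b=4096\,N\ell(v)/q\ge256q .
$$
Also $m\ge256q$, so Lemma 6.1 bounds the probability by $2e^{-4\rho q}$.

The number of choices of $u$, $v$ and signs is at most
$$4^q(enk/q)^{2q}\le(4e^{2+2\rho}\alpha^{-4})^q\le e^{3\rho q}.$$
Summing over $q\ge1$, with probability at least $1-4e^{-\rho}$ we have $\Psi(u)\le q^2/(16N)$ whenever $\ell(u)\le q$, for every $q$ in the range above.

For $u\ne z$ we have $\ell(u)\ge1$. Take $q=\lceil\max(\ell(u),me^{-\rho})\rceil$, which is at most twice that maximum. For $u=z$ we have $\Psi(u)=0$. ∎

**Lemma 6.6.** *We have $\mathbb P\{\xi(1/2)>N_1/2\}\le e^{-\rho}$. For $1/m\le\eta\le1/10$,*
$$\mathbb E\xi(\eta)\le4nk\,e^{-(1-5\eta)\rho/8}.$$

*Proof.* If $\xi(1/2)>N_1/2$, then (7) gives $v$ with $|S(v)|\le N_1$ and $\ell(v)>N_1/2$, and signs, such that
$$
\sum_{i\in S(v)}\big(Z_{iv_i}\pm\tfrac12V_{iv_i}\pm\tfrac12V_{iz_i}\big)\ge\tfrac12\ell(v)\Delta^2 .
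$$
The left side is a chaos of size $13\ell(v)$, so this has probability at most $2e^{-c\rho N_1}$. There are at most $(4enk/N_1)^{N_1}$ choices of $v$ and signs. The first claim follows from (4) and $N_1\ge\log C_0$.

For the second claim, fix $i$ and $h\ne g=z_i$, and let $a=\theta_h-\theta_g$. The event defining $\xi(\eta)$ is a union of four events
$$
\langle w_i,a+X\rangle\ge\frac{1-\eta}2\|a\|^2,\qquad X=\Big(1\pm\frac\eta2\Big)\frac{W_{T_h^*}}{n_h^*}-\Big(1\pm\frac\eta2\Big)\frac{W_{T_g^*\setminus\{i\}}}{n_g^*}.
$$
The vector $X$ is independent of $w_i$ and $\sqrt\omega$-sub-Gaussian, where $\omega=2(1+\eta/2)^2/m$. With an independent standard Gaussian vector $\mathsf g$ and $t^2\omega<1$,
$$
\begin{aligned}
\mathbb Ee^{t\langle w_i,a+X\rangle}&\le\mathbb Ee^{t^2\|a+X\|^2/2}=\mathbb Ee^{t\langle\mathsf g,a+X\rangle}\le\mathbb Ee^{t\langle\mathsf g,a\rangle+t^2\omega\|\mathsf g\|^2/2}\\
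&=(1-t^2\omega)^{-d/2}\exp\Big(\frac{t^2\|a\|^2}{2(1-t^2\omega)}\Big)\le\exp\Big(\frac{t^2(\|a\|^2+d\omega)}{2(1-t^2\omega)}\Big).
\end{aligned}
$$
Put $\rho'=\|a\|^4/(\|a\|^2+2d/m)$ and $t=\rho'/(2\|a\|^2)\le1/2$. Then $t^2\omega\le1/m\le\eta$, and each of the four events has probability at most
$$
\exp\Big(-\frac{(1-\eta)\rho'}4+\frac{(1+\eta/2)^2}{1-\eta}\cdot\frac{\rho'}8\Big)\le e^{-(1-5\eta)\rho'/8}.
$$
Finally, $\rho'\ge x\rho$ with $x=\|a\|^2/\Delta^2\ge1$, and $xe^{-(1-5\eta)x\rho/8}$ decreases on $x\ge1$ when $\rho\ge16$. Summing over $i$ and $h$ finishes the proof. ∎

### 6.3 Proof of Theorem 3.1

Work on the events of Lemmas 6.4 and 6.5, and let $\ell(u)\le N$. If $u_i^+=h\ne g=z_i$, then $D_u(i,h)\le D_u(i,g)$. Insert (5), and use $|n_h^*/\tau-1|\le4\delta^2$ and its analogue for $g$. This gives
$$
\Delta_{gh}^2\le Z_{ih}+8\delta^2(|V_{ih}|+|V_{ig}|)+4(|P_{ih}(u)|+|P_{ig}(u)|)+C(\delta+\kappa)\Delta_{gh}^2 .
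$$
So the pair $(i,h)$ satisfies the condition in $\Psi(u)$ or the condition in $\xi(\eta_N)$, where $\eta_N=K(\sqrt{N/m}+\kappa)$ and $K\ge1$ is an absolute constant. Therefore
$$
\ell(u^+)\le\xi(\eta_N)+\frac{\max(\ell(u),me^{-\rho})^2}{4N}\qquad\text{whenever }\ell(u)\le N. \tag{8}
$$

Let $\zeta_N=\max(2\xi(\eta_N),me^{-\rho})$ and suppose $\zeta_N\le N$. By (8), if $\ell(u)\le x$ with $x\in[\zeta_N,N]$, then $\ell(u^+)\le\max(\zeta_N,x^2/(2N))$. By induction, $j$ steps from any $u$ with $\ell(u)\le N$ give loss at most $\max(\zeta_N,N2^{1-2^j})$. For $j\ge s_*/2$, the second term is at most $me^{-\rho}$ or is less than one, and a loss below one is zero. So the loss is at most $\zeta_N$ for all $j\ge s_*/2$.

Choose $c_0\le1/512$ with $K\sqrt{2c_0}\le1/4$, and let $N_0=\lceil c_0m\rceil$. Then choose $C_0$ so large that $N_1\le N_0\le2c_0m$, $\eta_{N_0}\le1/2$ and $\eta_{N_1}\le1/10$. With probability at least $1-19e^{-\rho}$, inequality (8) holds for both $N_0$ and $N_1$, and $\xi(1/2)\le N_1/2$. This event does not involve the initializer, and on it $\zeta_{N_1}\le\zeta_{N_0}\le N_1$.

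On its intersection with $\mathcal I$, the first $s_*/2$ steps bring the loss to at most $N_1$. After $s_*/2$ further steps, the loss stays at most $\zeta_{N_1}$. Since $A_s\le1$, Lemma 6.6 gives
$$
\mathbb E\Big[\mathbb I_{\mathcal I}\sup_{s\ge s_*}A_s\Big]\le8k\,e^{-(1-5\eta_{N_1})\rho/8}+20e^{-\rho}.
$$
Now $\eta_{N_1}\le C(\varepsilon_m+1/\rho+\kappa)$, which proves (a). For (b), use also $\kappa\rho\le d/m$ and $\rho\ge\Delta^2-2d/m$. ∎

## Appendix A. Proofs for initialization

### A.1 Proof of Theorem 3.2

Suppose first that $\Lambda_0\le\frac12-\epsilon$. Write $\hat\theta=\hat\theta^{(0)}$ and $v=\hat z^{(1)}$. If $v_i=h\ne g=z_i$, then
$$
2\langle w_i,\hat\theta_h-\hat\theta_g\rangle\ge\|\theta_g-\hat\theta_h\|^2-\|\theta_g-\hat\theta_g\|^2\ge(\Delta_{gh}-\Lambda_0\Delta)^2-\Lambda_0^2\Delta^2\ge2\epsilon\Delta_{gh}^2.
$$
Summing over $i$, with $\ell=\ell(v)$,
$$
\epsilon\Delta^2\ell\le\sum_{i\in S(v)}\langle w_i,\hat\theta_{v_i}-\hat\theta_{z_i}\rangle. \tag{9}
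$$
We bound the probability of (9) for a fixed $v$ with $\ell\ge c_0m$.

In case (b), given $\hat\theta$, the right side is $2\Delta\sqrt\ell$-sub-Gaussian. The probability is at most $e^{-\epsilon^2\Delta^2\ell/8}$.

In case (a), put $I_h=S(v)\cap T_h(v)$ and $O_h=S(v)\cap T_h^*$. Let $X$ stack the vectors $W_{I_h}/\sqrt{|I_h|}$ over nonempty $I_h$, and define $\tilde X$ in the same way from the $O_h$. By Cauchy–Schwarz, the right side of (9) is at most
$$
\sum_{i\in S(v)}\langle w_i,\theta_{v_i}-\theta_{z_i}\rangle+\frac\Delta2\sqrt\ell\,(\|X\|+\|\tilde X\|).
$$
So either the first sum is at least $\epsilon\Delta^2\ell/2$, or one of $\|X\|^2,\|\tilde X\|^2$ is at least $\epsilon^2\Delta^2\ell/4$. Both vectors are 1-sub-Gaussian, of dimension at most
$$(k\wedge\ell)d\le\ell(k\wedge m)d/(c_0m).$$
Lemma 6.2 and (3) bound the probability by $3e^{-\epsilon^2\Delta^2\ell/32}$.

In both cases, Lemma 6.3 bounds the sum over $v$ by $3e^{-c\epsilon^2\Delta^2m}$.

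Now suppose $G_0\le(\frac12-\epsilon)/\lambda$. Each initial class $T$ has at least $m/2$ points, and its mean lies within $\lambda G_0\Delta+\|W_T\|/|T|$ of the true center. By Lemma 6.2, the probability that some $T$ with $|T|\ge m/2$ has $\|W_T\|/|T|>\epsilon\Delta/2$ is at most
$$
\sum_{t\ge m/2}(2e/\alpha)^t\,2^{d/2}e^{-t\epsilon^2\Delta^2/16}\le e^{-c\epsilon^2\Delta^2m}.
$$
Outside this event $\Lambda_0\le\frac12-\frac\epsilon2$, and the previous argument applies.

Since $m\log(1/\alpha)\ge\log n$, the failure probabilities total at most $n^{-3}$. ∎

### A.2 Proof of Theorem 3.3(a)

By Hoeffding's inequality, with probability at least $1-5ke^{-m/50}$ every fold contains at least a tenth of every cluster. Condition on such a split and consider one run $(I,J)$.

Write $Y=X+W$ for the signal and noise matrices, and let $\Pi_0$ project onto the span of the centers. For a small absolute constant $\epsilon$, with probability at least $1-e^{-c\rho m}$,
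$$
\|\Pi_0W\|^2\le\epsilon m\Delta^2,\qquad\|W\|^2\le C(d+m\Delta^2),\qquad\|W_I'W_J\|\le\epsilon m\Delta^2. \tag{10}
$$
Indeed, the norm of a $p\times p'$ matrix is at most twice the maximum of its bilinear form over $9^{p+p'}$ fixed pairs of unit vectors [22, Chapter 4]. The first two bilinear forms are 1-sub-Gaussian, and the third is a chaos of size $m$. The union bounds succeed because $\rho m\ge Cn$.

**The projection keeps the centers apart.** Let $\Gamma=Y_I'Y_J$. The matrix $\Gamma-W_I'W_J=X_I'Y_J+W_I'X_J$ has rank at most $2k$. So $\Gamma$ has norm at most $\epsilon m\Delta^2$ on $\mathcal V^\perp$.

Fix $g\ne h$ and let
$$b_0=\frac{\mathbf 1_{J\cap T_g^*}}{|J\cap T_g^*|}-\frac{\mathbf 1_{J\cap T_h^*}}{|J\cap T_h^*|}.$$
Then $X_Jb_0=\theta_g-\theta_h$ and $\|b_0\|^2\le20/m$. Split $b_0=b_1+b_2$ with $b_1\in\mathcal V$ and $b_2\perp\mathcal V$, and put $x=X_Jb_2$.

Let $a\in\mathbb R^I$ be constant on each cluster, with the same cluster sums as $b_2$. Then $X_Ia=x$, and Cauchy–Schwarz gives $\|a\|^2\le10\|b_2\|^2$. Expanding $a'\Gamma b_2=\langle x+W_Ia,\,x+W_Jb_2\rangle$ and using (10),
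$$\|x\|^2\le C\epsilon\Delta^2+C\sqrt\epsilon\,\Delta\|x\|.$$
For small $\epsilon$, both $\|x\|$ and $\|\Pi_0W_Jb_1\|$ are therefore at most $\Delta/4$.

The vector $Y_Jb_1=\theta_g-\theta_h-x+W_Jb_1$ lies in the range of $\Pi$. Its inner product with $\theta_g-\theta_h$ is at least $\Delta_{gh}^2/2$, and its squared norm is at most $C(\Delta_{gh}^2+d/m)$. Hence, with $r=c\sqrt\rho$,
$$
\|\Pi(\theta_g-\theta_h)\|\ge r\,\Delta_{gh}/\Delta. \tag{11}
$$

**Clustering the projected points.** For $i\notin I\cup J$, let $r_i=\|\Pi w_i\|$, and call $i$ bad if $r_i>r/28$ and good otherwise. Put $\mathcal B=\sum_{i\text{ bad}}r_i^2/r^2$. The projection $\Pi$ is independent of $w_i$ and has rank at most $2k\le2\rho/C$. So Lemma 6.2 gives $\mathbb E\mathcal B\le ne^{-c\rho}$. For a small absolute constant $c_1$, Markov's inequality gives $\mathcal B\le c_1m$ with probability at least $1-e^{-c\rho}$.

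On this event there are at most $m/10$ bad points. Taking one good point per cluster shows $r^*\le r/14$. Each cluster has at least $m/5$ good points, so one of them is covered. Thus each $\Pi\theta_h$ has a selected point within $3r/14+r/28=r/4$. By (11) these selected points are distinct, and we label them accordingly.

If $i\in T_g^*$ receives the label $h\ne g$, then $\|\Pi(\theta_g-\theta_h)\|\le2r_i+r/2$. By (11), $\Delta_{gh}/\Delta\le4r_i/r$, and in particular $i$ is bad. So the run has weighted loss at most $16c_1m$.

Correctly aligned, the two runs disagree on at most $32c_1m$ points of $J_5$. Under any other alignment they disagree on at least $m/10-32c_1m$ points. For small $c_1$, step 3 therefore finds the correct alignment, and $\ell\le32c_1m\le c_0m$. ∎

### A.3 Proof of Theorem 3.3(b)

For a partition $\mathcal P$, set $B_{ij}=1/(|T|-1)$ if $i\ne j$ lie in the same block $T$, and $B_{ij}=0$ otherwise. This matrix is symmetric and stochastic. Let $\mathcal P^*$ and $B^*$ correspond to $z$, and define
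$$\mathcal L=\Delta^{-2}\sum_{i,j}B_{ij}\|\theta_{z_i}-\theta_{z_j}\|^2.$$

Give each block $T$ a label $g$ minimizing $\sum_{i\in T}\|\theta_{z_i}-\theta_g\|^2$, and call the resulting labeling $v=v(\mathcal P)$. Averaging over $g=z_j$ for $j\in T$ shows $q:=|S(v)|\le\ell(v)\le\mathcal L$. If $v$ omits $r$ labels, then $r\le q/m$. It therefore suffices to show that the minimizer has $\ell(v)\le c_0m$, since then $r=0$ and $v$ labels its blocks.

**One partition.** Let $p_i=\sum_{j:z_j\ne z_i}B_{ij}$, so that $\sum_ip_i\le\mathcal L$. Direct expansion gives
$$
\|B-B^*\|_F^2=\sum_{T\in\mathcal P}\frac1{|T|-1}-\sum_g\frac1{n_g^*-1}+2\sum_i\frac{p_i}{n^*_{z_i}-1}.
$$
If $T$ is the only block labeled $g$, then
$$\frac1{|T|-1}-\frac1{n_g^*-1}\le\frac{|S(v)\cap T_g^*|}{m-1}.$$
At most $2r$ blocks share a label with another block, and each contributes at most one. Thus $\|B-B^*\|_F^2\le5\mathcal L/(m-1)\le10\mathcal L/m$.

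Since $F(\mathcal P)=\frac12\sum_{i,j} B_{ij}\|y_i-y_j\|^2$,
$$
F(\mathcal P)-F(\mathcal P^*)=\frac{\Delta^2\mathcal L}2+2\sum_i\Big\langle w_i,\sum_jB_{ij}(\theta_{z_i}-\theta_{z_j})\Big\rangle-\sum_{i\ne j}(B-B^*)_{ij}\langle w_i,w_j\rangle .
$$
By Jensen's inequality the random part is a chaos of size $10\mathcal L$, and its matrix has norm at most 2. Lemma 6.1 with $t=-\rho/(640\Delta^2)$ and Markov's inequality give
$$
\mathbb P\{\mathcal P\text{ is a minimizer}\}\le e^{H(\mathcal P^*)-H(\mathcal P)-\rho\,\ell(v)/2560}.
$$

**Summing over partitions.** Splitting a block of size $t$ into parts of sizes $a$ and $t-a$ multiplies $e^{-H}$ by $(a/t)^a(1-a/t)^{t-a}\le\binom ta^{-1}$. Summed over all single splits of a partition, these factors total at most $n$.

Every $\mathcal P$ with $v(\mathcal P)=v$ arises from the partition $\mathcal P_v$ of $v$ by $r$ splits. Hence
$$\sum_{\mathcal P:\,v(\mathcal P)=v}e^{-H(\mathcal P)}\le n^{q/m}e^{-H(\mathcal P_v)}\le(e/\alpha)^qe^{-H(\mathcal P_v)}.$$

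For $f(t)=t\log(t/n)$, the difference $f(t)-f(n_g^*)$ is at most $t-n_g^*$ when $n_g^*\le t\le n$, and at most $(n_g^*-t)\log(1/\alpha)$ when $t\le n_g^*$. So $H(\mathcal P^*)-H(\mathcal P_v)\le q\log(e/\alpha)$. By Lemma 6.3, the failure probability is at most
$$
\sum_{v:\,\ell(v)>c_0m}(e/\alpha)^{2\ell(v)}e^{-\rho\ell(v)/2560}\le e^{-c\rho m}.\qquad∎
$$

## Appendix B. Proof of Theorem 3.4

The upper bound follows from Theorems 3.1(a) and 3.3(b). For the lower bound we fix most labels, as in [8, 18], and randomize the centers, as in [20].

Fix a small $\epsilon<\epsilon_0$. Take $j=2$ for the first claim and $j=k-1$ for the second. Give each of the clusters $1,\dots,j$ exactly $m$ points with fixed labels. Let $q=\lfloor\epsilon jm\rfloor$ further *free* points have independent uniform labels in $[j]$. Assign the remaining points to clusters $j+1,\dots,k$, at least $m$ to each, and place those centers far away.

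**Removing the permutation.** Given an estimator $\hat z$, rename each of its classes by the most frequent true label among its non-free points. This defines an estimator $\tilde z$. For the analysis, suppose that the identity attains $E=nL(\hat z,z)$.

If class $h$ receives another name, at least $m$ mistakes have $h$ as their true or estimated label. So at most $2E/m$ classes receive another name.

For free $i$, let $\mathcal H_i$ be the set of labels in $[j]$ carried by at most $2\epsilon m$ other free points. Then $|\mathcal H_i|>j/2$, and
$$
\#\{i\text{ free}:\tilde z_i\ne z_i,\ z_i\in\mathcal H_i\}\le E+(2\epsilon m+1)\frac{2E}m\le3E. \tag{12}
$$

Condition on the other labels and on the event $z_i\in\mathcal H_i$, which has conditional probability at least $1/2$. Then $z_i$ is uniform on $\mathcal H_i$. Each candidate class has at most $N=\lfloor(1+2\epsilon)m\rfloor$ labeled observations. Extra observations can only lower the Bayes error, so we give each class exactly $N$.

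**Choosing the centers.** If $d\le\epsilon m\Delta^2$, fix $\theta_1,\dots,\theta_j$ with squared distances in $[\Delta^2,(1+\epsilon)\Delta^2]$. This is trivial for $j=2$, and follows from the Johnson–Lindenstrauss lemma [12] applied to a regular simplex when $\log k=o(d)$. These squared distances equal $(1+O(\epsilon))\rho$.

If $d>\epsilon m\Delta^2$, draw them independently from $N(0,\omega I_d)$, where $2d\omega=(1+\epsilon)\Delta^2$. By the chi-square tail bound, their separation fails with probability at most $k^2e^{-c\epsilon^2d}\le e^{-\rho}$ for large $m$. Given the labeled observations and $z_i=h$, the vector $y_i$ has law $N(\mu_h,(1+O(1/N))I_d)$, with the same covariance for all $h$. The posterior means $\mu_h$ are independent $N(0,\frac{\omega^2}{\omega+1/N}I_d)$ vectors. Since
$$
\frac{2d\omega^2}{\omega+1/N}=\frac{(1+\epsilon)^2\Delta^4}{(1+\epsilon)\Delta^2+2d/N}=(1+O(\epsilon))\rho,
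$$
all their squared distances equal $(1+O(\epsilon))\rho$ with probability at least $1/2$.

**The testing problem.** In both cases, after rescaling, we must choose among $|\mathcal H_i|$ equally likely Gaussians with identity covariance and squared distances $(1+O(\epsilon))\rho$. The nearest-mean rule is optimal.

Let $a_h$ be the vector from the true mean to mean $h$, and let $E_h=\{\langle w,a_h\rangle>\|a_h\|^2/2\}$ for standard Gaussian $w$. Then $\mathbb P(E_h)\ge e^{-(1+C\epsilon)\rho/8}$. For $h\ne h'$, the parallelogram law gives $\|a_h+a_{h'}\|^2=(3+O(\epsilon))\rho$. Adding the two inequalities that define $E_h$ and $E_{h'}$ yields
$$\mathbb P(E_h\cap E_{h'})\le e^{-(1-C\epsilon)\rho/6}.$$
Since $k\le e^{\rho/100}$, Bonferroni's inequality bounds the Bayes error below by $cj\,e^{-(1+C\epsilon)\rho/8}$.

Sum over the free points, use (12), and subtract the prior mass outside $\Theta$. This gives
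$$
\mathcal R\ge c\,\epsilon\,\alpha j^2e^{-(1+C\epsilon)\rho/8}-2e^{-\rho}.
$$
The last term is negligible because $\alpha\ge e^{-\rho/100}$. Since $\epsilon$ is arbitrary and $\rho\to\infty$, both claims follow. ∎

## Appendix C. Counterexamples

We prove Proposition 3.1. The estimates below follow from Gaussian and chi-square tail bounds. In each part they hold simultaneously with probability at least $1-1/n$.

**(a)** For a class $T$ of the fixed labeling, let $a=\theta_{z_i}-m^{-1}\sum_{j\in T}\theta_{z_j}$, so that $\|a\|\le2\Delta$. Then
$$
\begin{aligned}
\|y_i-\bar y_T\|^2-\|w_i\|^2&=\|a\|^2+2\langle a,w_i-\bar w_T\rangle-2\langle w_i,\bar w_T\rangle+\|\bar w_T\|^2\\
&=\frac dm\big(1-2\,\mathbb I\{i\in T\}\big)+O\Big(\Delta^2+\sqrt{\frac{d\log n}m}\Big).
\end{aligned}
$$
The error term is below $d/(2m)$, so every point prefers its current class.

**(b)** Pick $i_0\in T_1^*$. Split $T_1^*\setminus\{i_0\}$ into fixed sets $S_2,\dots,S_k$ of size at most $q=3m/(k\wedge m)$. By assumption, $d/q\ge\Delta^2/(3c)$. Set
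$$\hat\theta^{(0)}_h=\theta_h+\frac\Delta4\,\frac{W_{S_h}}{\|W_{S_h}\|}$$
when $S_h$ is nonempty, and $\hat\theta_h^{(0)}=\theta_h$ for all other $h$, including $h=1$.

Points outside $\bigcup_h S_h$ are independent of these centers. They are all labeled correctly, because $\Delta^2\ge C\log n$. For $i\in S_h$ we have $\langle w_i,W_{S_h}\rangle\ge d/2$, $\|W_{S_h}\|\le2\sqrt{qd}$ and $2|\langle w_i,\theta_h-\theta_1\rangle|\le\Delta^2$. Hence
$$
\|y_i-\hat\theta_h^{(0)}\|^2-\|y_i-\theta_1\|^2\le7\Delta^2-\frac\Delta8\sqrt{d/q}<0 .
$$
So after one step, class 1 is the singleton $\{i_0\}$.

All squared distances between observations lie in $[1.8d,2.2d]$. Thus, for any set $T$ and any $i\in T$,
$$
\|y_i-\bar y_T\|^2=\frac1{|T|}\sum_{j\in T}\|y_i-y_j\|^2-\frac1{2|T|^2}\sum_{j,l\in T}\|y_j-y_l\|^2\le1.3d.
$$
No other point ever prefers $y_{i_0}$ to its own center, and almost surely $i_0$ stays in its class. The singleton therefore persists. Whichever true cluster is matched to it has at least $m-1$ mistakes. ∎

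## Appendix D. Proofs of technical lemmas

Let $\mathsf g$ denote an independent standard Gaussian vector.

*Proof of Lemma 6.1.* We use the decoupling argument of [21]. For independent 1-sub-Gaussian vectors $X,\tilde X$ and a matrix $A$ with $\|A\|^2\le1/2$,
$$
\mathbb Ee^{\langle X,A\tilde X\rangle}\le\mathbb Ee^{\|A\tilde X\|^2/2}=\mathbb Ee^{\langle\mathsf g,A\tilde X\rangle}\le\mathbb Ee^{\|A'\mathsf g\|^2/2}=\det(I-AA')^{-1/2}\le e^{\|A\|_F^2}.
$$
The quadratic part $Q_2$ of $Q$ is the average of $4\sum_{i\in J,\,j\notin J}M_{ij}\langle w_i,w_j\rangle$ over all $J\subseteq[n]$. Apply Jensen's inequality and the display with $A=8tM_{J,J^c}\otimes I_d$. This gives $\mathbb Ee^{2tQ_2}\le e^{64t^2d\|M\|_F^2}$. By Cauchy–Schwarz,
$$
\mathbb Ee^{tQ}\le\exp\Big(t^2\sum_i\|a_i\|^2+32t^2d\|M\|_F^2\Big)\le\exp(16t^2b\Delta^4/\rho).
$$
For the tail bound, use Markov's inequality with $t=\pm\frac{\rho}{32\Delta^2}\big(\frac yb\wedge\sqrt{m/b}\big)$, and note that $y\sqrt{m/b}\ge(y^2/b)\wedge m$. ∎

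*Proof of Lemma 6.2.* We have $\mathbb Ee^{\|X\|^2/4}=\mathbb Ee^{\langle\mathsf g,X\rangle/\sqrt2}\le\mathbb Ee^{\|\mathsf g\|^2/4}=2^{p/2}$. ∎

*Proof of Lemma 6.3.* For $0<x\le1$ we have $\sum_vx^{|S(v)|}\le(1+kx)^n\le e^{nkx}$. Taking $x=q/(nk)$ proves the first claim. Taking $x=e^{-a}$ and using $\ell(v)\ge|S(v)|$ bounds the second sum by $\exp(-aq+nke^{-a})\le e^{-aq/2}$. ∎
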